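\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}_1}

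\begin{document}
\title{Real subfactors of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperfinite $\II$ factor has exactly one real form, but a subfactor of it may have several or none.
We prove that the real forms of an extremal strongly amenable subfactor are classified by the real forms of its planar algebra.
This extends Popa's classification theorem to real von Neumann algebras.
We then classify all subfactors of the real hyperfinite $\II$ factor with index at most $4$, and all finite depth ones with index less than $5$.
Below index $4$ there is one for each $A_k$, there are two for each $D_{2k}$, and there are none of type $E$.
Between $4$ and $5$ there are exactly eight of finite depth.
\end{abstract}

\section{Introduction}

A classification over $\C$ usually changes when we pass to $\R$, since one complex object can have several real forms, or none.
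For the hyperfinite $\II$ factor $\cR$ there is no change: St{\o}rmer \cite{Sto} and Giordano--Jones \cite{GJ,Gio} proved that $\cR$ has a unique involutive $*$-antiautomorphism up to conjugacy.
Thus there is a unique real hyperfinite $\II$ factor $\cR_\R$.

The small subfactors of $\cR$ are well understood.
Popa showed that the standard invariant is a complete invariant for strongly amenable subfactors, which include all subfactors of $\cR$ with finite depth or with index at most $4$ \cite{Po90,Po94}.
The standard invariants with index at most $4$ have an $ADE$ classification, and there are ten other than Temperley--Lieb with index in $(4,5)$ \cite{IJMS}.
See \cite{JMS} for a survey.

Much less is known for $\cR_\R$.
Albeverio, Ayupov, Dadakhodjaev and Rakhimov showed that the index of a real subfactor takes the same values as Jones' index \cite{AADR,Jo83}, and Rakhimov and Boltaev studied its properties and some examples \cite{RB}.
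On the algebraic side, there is a descent theory for tensor categories \cite{EG,Gal}, and Morrison and Snyder studied the fields of definition of the Haagerup and extended Haagerup categories \cite{MS}.
None of this decides when two real subfactors are isomorphic.
As far as we know, the subfactors of $\cR_\R$ have not been classified even below index $4$.

The problem has an analytic part and an algebraic part.
The analytic part is settled by the following real version of Popa's theorem.

\begin{thm*}
Let $N\subset M$ be an extremal finite index $\II$ subfactor with a generating tunnel.
Passing to the standard invariant gives a bijection from the isomorphism classes of real forms of $N\subset M$ to the isomorphism classes of real forms of its planar algebra.
(See Theorem \ref{thm:RealPopa}.)
\end{thm*}

The algebraic part is to count real forms of planar algebras.
At an initial triple point the count is governed by the rotational eigenvalue, or \underline{chirality}, $\omega$ of the first new vector.
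A real form can exist only if $\omega=\pm1$.
When $\omega=-1$, every real form folds the fork of exactly one of the two principal graphs.
This gives the real analog of the $ADE$ classification.

\begin{thm*}
The subfactors of $\cR_\R$ with index in $(1,4)$ are as follows.
There is one with complexification $A_k$ for each $k\geq3$, and there are two with complexification $D_{2k}$ for each $k\geq 2$.
The latter two are dual to each other, and their real principal graphs are $(D_{2k},B_{2k-1})$ and $(B_{2k-1},D_{2k})$.
(See Theorem \ref{thm:AtMost4}, which also gives the complete list at index $4$.)
\end{thm*}

\begin{thm*}
There are exactly eight finite depth subfactors of $\cR_\R$ with index in $(4,5)$.
They are the unique real forms of the Haagerup, extended Haagerup, Asaeda--Haagerup and $3311$ subfactors and of their duals.
(See Theorem \ref{thm:Below5}.)
\end{thm*}

The absence of $E_6$, $E_8$ and $2221$ reflects the known fact that these subfactors come in complex conjugate pairs.
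The new content is the exact count in all other cases.
We say nothing about subfactors with principal graph $A_\infty$ above index $4$, which are not amenable.

The proof of the first theorem starts from Loi's description of approximately inner automorphisms of subfactors \cite{Loi}.
As in the single factor case \cite{GJ,Gio}, which follows Connes \cite{Co77}, we then correct the approximating unitaries by central sequences.
We finish with an intertwining argument in the style of Evans and Kishimoto \cite{EK}.
No Rohlin theorem is needed, since for a conjugate-linear involution a cocycle can be trivialized by taking a square root.

\section{Background}

We refer to \cite{JoPA,JMS} for subfactor planar algebras and principal graphs.
Apart from ultraproducts, all factors have separable predual.

\subsection{Real subfactors}

\begin{defn}
A \underline{symmetry} of a von Neumann algebra is a $*$-preserving ring automorphism which is either linear or conjugate-linear.
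We reserve the word \underline{automorphism} for linear symmetries.
A \underline{conjugation} is a conjugate-linear symmetry $\alpha$ with $\alpha^2=\id$.
A symmetry of $N\subset M$ is a symmetry of $M$ mapping $N$ onto $N$.
\end{defn}

A \underline{real $\II$ factor} is the fixed point algebra $M^\alpha$ of a conjugation of a $\II$ factor $M$.
We recover $M$ as the complexification of $M^\alpha$.
Hence every unital inclusion of real $\II$ factors has the form $N^\alpha\subset M^\alpha$ for a conjugation $\alpha$ of a subfactor $N\subset M$, and we call it a \underline{real form} of $N\subset M$.
Two real forms are isomorphic exactly when their conjugations are conjugate under an automorphism of $N\subset M$.
Index, depth and hyperfiniteness always refer to the complexification.

\subsection{Real forms of planar algebras}

Let $N\subset M$ be extremal with finite index.
Write its Jones tower as $M_{-1}=N\subset M_0=M\subset M_1\subset\cdots$, where $M_{k+1}=\langle M_k,e_k\rangle$.
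Its planar algebra $\cP_\bullet$ has box spaces
$$
\cP_{k,+}=N'\cap M_{k-1},\qquad \cP_{k,-}=M'\cap M_k .
$$
We write $\TL_\bullet$ for the Temperley--Lieb subalgebra, $\cF$ for the one click rotation, and $\rho=\cF^2$.

A symmetry of $\cP_\bullet$ is a family of bijections of the box spaces, all linear or all conjugate-linear, commuting with $*$ and with every tangle.
Automorphisms and conjugations are defined as before.
A \underline{real form} of $\cP_\bullet$ is a conjugation, and two are isomorphic if they are conjugate under an automorphism.
Note that $\cP_\bullet$ has a conjugate-linear symmetry exactly when it is isomorphic to its complex conjugate $\overline{\cP}_\bullet$, which has the same principal graphs.

A symmetry $\gamma$ of $N\subset M$ extends uniquely to a symmetry of the tower fixing each $e_k$.
The planar structure is canonically attached to the tower \cite[Theorem 4.2.1]{JoPA}, so $\gamma$ induces a symmetry $\gamma_\cP$ of $\cP_\bullet$.
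The map $\gamma\mapsto\gamma_\cP$ is a homomorphism, and $(\Ad u)_\cP=\id$ for each unitary $u\in N$.

For a conjugation $\alpha$, the higher relative commutants of $N^\alpha\subset M^\alpha$ are the fixed points of $\alpha_\cP$.
Their simple summands correspond to orbits of $\alpha_\cP$ on the vertices of the principal graphs, and an orbit of size two gives a matrix algebra over $\C$.
We call the quotient graphs the \underline{real principal graphs}.

\subsection{Tunnels}

A \underline{tunnel} is a sequence $M\supset N\supset M_{-2}\supset\cdots$ of downward basic constructions.
Its Jones projections $e_{-j}\in M_{-j+1}$ satisfy $M_{-j-1}=M_{-j}\cap\{e_{-j}\}'$.
The tunnel is \underline{generating} if $\bigcup_k M_{-k}'\cap M$ is weakly dense in $M$.
Applying $E_N$, we see that $\bigcup_k M_{-k}'\cap N$ is then weakly dense in $N$.

We use the following results of Pimsner and Popa \cite{PP,Po90,Po94}.
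\begin{enumerate}[(T1)]
\item Given two tunnels and $k\geq1$, some unitary of $N$ conjugates the first $k$ Jones projections of one onto those of the other.
\item Let $J$ be the modular conjugation on $L^2(M)$.
The tower may be represented on $L^2(M)$ by $M_k=JM_{-k}'J$ and $e_k=Je_{-k}J$ for $k\geq1$, with $e_0$ the projection onto $L^2(N)$.
Thus $\iota(x)=JxJ$ is a conjugate-linear $*$-isomorphism from $M_{-k}'\cap M$ onto $M'\cap M_k$, carrying $M_{-k}'\cap N$ onto $M_1'\cap M_k$.
By extremality it preserves traces of projections.
\item A hyperfinite subfactor with finite depth or with index at most $4$ is extremal, has a generating tunnel, and is determined up to isomorphism by $\cP_\bullet$.
\end{enumerate}

For linear symmetries the next proposition is due to Loi \cite{Loi}.
We include the proof because we need the conjugate-linear case.

\begin{prop}\label{prop:Loi}
Suppose $N\subset M$ is extremal, and fix a generating tunnel.
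\begin{enumerate}[(1)]
\item There is a homomorphism $\theta\mapsto\hat\theta$ from symmetries of $\cP_\bullet$ to symmetries of $N\subset M$ with $\hat\theta_\cP=\theta$.
Each $\hat\theta$ preserves the tunnel.
\item If $\gamma$ is an automorphism of $N\subset M$ with $\gamma_\cP=\id$, then there are unitaries $u_k\in N$ with $\Ad u_k\to\gamma$ pointwise in $\|\cdot\|_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose a symmetry $\gamma$ of $N\subset M$ fixes $e_{-1},\dots,e_{-k+1}$.
Then it preserves $M_{-j}$ for $j\leq k$.
The unitary or antiunitary operator on $L^2(M)$ which extends $\gamma$ commutes with $J$.
By (T2), conjugation by this operator preserves $M_0,\dots,M_k$ and fixes $e_0,\dots,e_{k-1}$, so it is the canonical extension of $\gamma$ to $M_k$.
Therefore
\begin{equation}\label{eqn:Mirror}
\gamma_\cP(\iota(x))=\iota(\gamma(x))\qquad\text{for }x\in M_{-k}'\cap M.
\end{equation}

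For (1), put $\hat\theta=\iota^{-1}\theta\iota$ on $\bigcup_kM_{-k}'\cap M$.
It preserves $\|\cdot\|_2$, so it extends to a symmetry of $M$.
The algebra $M_1'\cap M_k$ is the range of the tangle which adds a string on the left, so $\theta$ preserves it, and $\hat\theta$ preserves $N$.
Since $\theta$ fixes the Jones projections, $\hat\theta$ fixes every $e_{-j}$.
By Equation \eqref{eqn:Mirror}, $\hat\theta_\cP=\theta$ on each $\cP_{k,-}$.
Both commute with $\cF$, so they also agree on $\cP_{k,+}$.

For (2), use (T1) to choose $u_k$ so that $\Ad u_k^*\circ\gamma$ fixes $e_{-1},\dots,e_{-k+1}$.
This automorphism acts trivially on $\cP_\bullet$.
By Equation \eqref{eqn:Mirror}, $\gamma=\Ad u_k$ on $M_{-k}'\cap M$, and the claim follows by density.
\end{proof}

\section{Real forms and the standard invariant}

\begin{thm}\label{thm:RealPopa}
Suppose $N\subset M$ is an extremal finite index $\II$ subfactor with a generating tunnel.
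Then $\alpha\mapsto\alpha_\cP$ induces a bijection from conjugacy classes of conjugations of $N\subset M$ to conjugacy classes of conjugations of $\cP_\bullet$.
\end{thm}

In Subsections \ref{sec:Symmetric} and \ref{sec:Intertwining} we keep these hypotheses.
We will use that a conjugate-linear symmetry $\alpha$ acts on the spectral projections of a unitary $u$ by
\begin{equation}\label{eqn:Spectral}
\alpha(1_E(u))=1_{\overline{E}}(\alpha(u)),
\end{equation}
where $\overline E$ is the complex conjugate of the Borel set $E$.
In particular, if $\alpha(u)=u^*$, then $\alpha$ fixes every spectral projection of $u$, and so $\alpha(v)=v^*$ for all $v\in W^*(u)$.

\subsection{Symmetric unitaries}\label{sec:Symmetric}

\begin{lem}\label{lem:Skew}
Let $\kappa$ be a conjugation of a von Neumann algebra $B$ of type $\II$.
Then there is a unitary $j\in B$ with $\kappa(j)=j$ and $j^2=-1$.
\end{lem}

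\begin{proof}
Choose a maximal family of nonzero $\kappa$-fixed skew-adjoint partial isometries with orthogonal supports, and let $j$ be its sum.
Then $q=1+j^2$ is a $\kappa$-fixed projection.
Suppose $q\neq0$.
Then $qBq$ is not commutative, so neither is the real $*$-algebra $(qBq)^\kappa$, which spans it.
A real $*$-algebra consisting of self-adjoint elements is commutative, so $(qBq)^\kappa$ contains a nonzero skew-adjoint element.
Its polar part contradicts maximality.
\end{proof}

\begin{lem}\label{lem:Approximate}
Let $\alpha,\beta$ be conjugations of $N\subset M$ with $\alpha_\cP=\beta_\cP$.
For each finite set $F\subset M$ and each $\varepsilon>0$ there is a unitary $u\in N$ with
$$
\alpha(u)=u^*\qquad\text{and}\qquad\|u\alpha(x)u^*-\beta(x)\|_2<\varepsilon\quad\text{for all }x\in F.
$$
\end{lem}

\begin{proof}
Fix a free ultrafilter $\cU$ on $\mathbb N$, extend $\alpha$ to the ultrapower $M^\cU$, and put $C=M'\cap N^\cU$.
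For a generating tunnel, the $\II$ factor $\prod_{k\to\cU}M_{-k}$ commutes with $M$.
So it is a unital subalgebra of $C$, and $C$ has type $\II$.

By Proposition \ref{prop:Loi}(2) applied to $\beta\alpha$, there is a unitary $U\in N^\cU$ such that $\kappa=\Ad U\circ\alpha$ agrees with $\beta$ on $M$.
Then $\kappa$ preserves $C$.
Put $W=U\alpha(U)$.
We have $\kappa^2=\Ad W$, and $\kappa^2$ is trivial on $M$, so $W\in C$.
Moreover,
$$
\kappa(W)=U\alpha(U)\,U\,U^*=W.
$$

Let $p_+,p_-$ be the spectral projections of $W$ for the open upper and lower half circles, and let $q_+,q_-$ be those for $\{1\}$ and $\{-1\}$.
By Equation \eqref{eqn:Spectral}, $\kappa$ interchanges $p_+$ and $p_-$ and fixes $q_\pm$.
On $q_-Cq_-$ we have $\kappa^2=\Ad(-1)=\id$.
So Lemma \ref{lem:Skew} gives a $\kappa$-fixed unitary $j\in q_-Cq_-$ with $j^2=-q_-$, where $j=0$ if $q_-=0$.
Define a unitary of $C$ by
$$
c=W^*p_++p_-+q_++j .
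$$
Then $\kappa(c)=W^*p_-+p_++q_++j$, so
$$
c\,\kappa(c)=W^*(p_++p_-)+q_+-q_-=W^*.
$$
Hence $V=cU$ satisfies $V\alpha(V)=c\,\kappa(c)\,W=1$.
As $c$ commutes with $M$, we still have $\Ad V\circ\alpha=\beta$ on $M$.

Write $V=e^{iH}$ with $H\in W^*(V)$ self-adjoint.
Since $\alpha(V)=V^*$, we have $\alpha(H)=H$.
Represent $H$ by a bounded sequence of self-adjoint elements $h_k\in N$, and replace $h_k$ by $\frac12(h_k+\alpha(h_k))$.
The unitaries $u_k=e^{ih_k}$ represent $V$ and satisfy $\alpha(u_k)=u_k^*$.
Take $u=u_k$ for a suitable $k$.
\end{proof}

The square root is not continuous on the circle, but we can place its discontinuity where it does little harm.

\begin{lem}\label{lem:Root}
For each $\varepsilon>0$ there is a $\delta>0$ with the following property.
Every unitary $u\in M$ has a unitary square root $v\in W^*(u)$ such that $\|[v,x]\|_2<\varepsilon$ whenever $\|x\|\leq1$ and $\|[u,x]\|_2<\delta$.
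\end{lem}

\begin{proof}
Let $g$ be a Borel square root on the unit circle.
Choose a trigonometric polynomial $f(z)=\sum a_kz^k$ with $\|g-f\|_{L^2}<\varepsilon/4$ for normalized Haar measure.
Choose $\delta$ with $\delta\sum|ka_k|<\varepsilon/2$.
By Fubini's theorem,
$$
\int_{|z|=1}\|g(zu)-f(zu)\|_2^2\,dz=\|g-f\|_{L^2}^2 .
$$
So $\|g(zu)-f(zu)\|_2<\varepsilon/4$ for some $z$.
Put $v=\overline{g(z)}\,g(zu)$.
Then $v^2=u$, and for $\|x\|\leq1$,
$$
\|[v,x]\|_2\leq 2\|g(zu)-f(zu)\|_2+\sum|ka_k|\,\|[u,x]\|_2 .
$$
This is less than $\varepsilon$ when $\|[u,x]\|_2<\delta$.
\end{proof}

\subsection{The intertwining argument}\label{sec:Intertwining}

\begin{proof}[Proof of Theorem \ref{thm:RealPopa}]
If $\theta$ is a conjugation of $\cP_\bullet$, then $\hat\theta$ is a conjugation of $N\subset M$ inducing it, so the map is surjective.
For injectivity, suppose $\alpha_\cP$ and $\beta_\cP$ are conjugate.
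Lifting the conjugating automorphism by Proposition \ref{prop:Loi}(1), we may assume $\alpha_\cP=\beta_\cP$.

Let $(x_i)_{i\geq0}$ be $\|\cdot\|_2$-dense in the unit ball of $M$.
Choose a decreasing sequence $\delta_n\leq2^{-n}$ such that $\delta_n$ works in Lemma \ref{lem:Root} for $\varepsilon=2^{-n}$.
We construct conjugations $\gamma_n$ of $N\subset M$, all inducing $\alpha_\cP$, and unitaries $V_n\in N$.
Start with $\gamma_0=\alpha$, $\gamma_1=\beta$ and $V_0=V_1=1$.
Once $V_n$ is defined, put
$$
F_n=\{x_i,\ V_nx_iV_n^* : i\leq n\}.
$$

Suppose $\gamma_k$ and $V_k$ are defined for $k\leq n+1$.
By Lemma \ref{lem:Approximate}, there is a unitary $u_n\in N$ with $\gamma_n(u_n)=u_n^*$ such that $\gamma_{n+2}=\Ad u_n\circ\gamma_n$ satisfies
\begin{equation}\label{eqn:Step}
\|\gamma_{n+2}(x)-\gamma_{n+1}(x)\|_2<\tfrac12\delta_{n+1}
\quad\text{for }x\in F_n\cup\gamma_n(F_n)\cup\gamma_{n+1}(F_{n+1}).
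\end{equation}
Let $v_n$ be the square root of $u_n$ given by Lemma \ref{lem:Root} for $\varepsilon=2^{-n}$, and put $V_{n+2}=v_nV_n$.
Since $\gamma_n(v_n)=v_n^*$, we have $\gamma_{n+2}=\Ad v_n\circ\gamma_n\circ\Ad v_n^*$, which is again a conjugation.
Hence for all $m$,
$$
\gamma_{2m}=\Ad V_{2m}\circ\alpha\circ\Ad V_{2m}^*,\qquad
\gamma_{2m+1}=\Ad V_{2m+1}\circ\beta\circ\Ad V_{2m+1}^* .
$$

Now let $n\geq1$ and $y\in F_n$, and put $x=\gamma_n(y)$.
Applying \eqref{eqn:Step} at steps $n$ and $n-1$ gives
$$
\|u_nyu_n^*-y\|_2=\|\gamma_{n+2}(x)-\gamma_n(x)\|_2<\delta_n .
$$
So $\|[v_n,y]\|_2<2^{-n}$.
By the definition of $F_n$, for $i\leq n$ we get
$$
\|\Ad V_{n+2}(x_i)-\Ad V_n(x_i)\|_2<2^{-n},\qquad
\|\Ad V_{n+2}^*(x_i)-\Ad V_n^*(x_i)\|_2<2^{-n}.
$$
Thus $\Ad V_{2m}$ and $\Ad V_{2m+1}$ converge pointwise, together with their inverses, to automorphisms $\phi$ and $\psi$ of $N\subset M$.
Then $\gamma_{2m}\to\phi\alpha\phi^{-1}$ and $\gamma_{2m+1}\to\psi\beta\psi^{-1}$.
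By \eqref{eqn:Step}, these limits agree on every $x_i$, so they are equal.
\end{proof}

\begin{cor}
A subfactor of $\cR_\R$ with finite depth or with index at most $4$ has a generating tunnel of real subfactors.
It is determined up to isomorphism by the pair $(\cP_\bullet,\alpha_\cP)$.
\end{cor}

\begin{proof}
By (T3) and Theorem \ref{thm:RealPopa}, its conjugation is conjugate to some $\hat\theta$, and $\hat\theta$ preserves a generating tunnel.
The second claim follows from the same two results.
\end{proof}

\subsection{A self-conjugate subfactor with no real form}

The condition $\theta^2=\id$ in Theorem \ref{thm:RealPopa} is a true restriction.
The following example adapts an idea used by Jones for single factors \cite{Jo80}.

Recall that if $\gamma\in\Aut(\cR)$ has outer period $n$ and $\gamma^n=\Ad u$, then $\gamma(u)=\zeta u$ for an $n$-th root of unity $\zeta$, called the \underline{obstruction}.
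Connes showed that all pairs $(n,\zeta)$ occur and that they classify such $\gamma$ up to outer conjugacy \cite{Co77}.
He also showed that all aperiodic automorphisms are outer conjugate \cite{Co75}.
For $k$ prime to $n$, the obstruction of $\gamma^k$ is $\zeta^{k^2}$.
Conjugating $\gamma$ by a conjugate-linear symmetry replaces $\zeta$ by $\overline\zeta$.

\begin{ex}\label{ex:NoRealForm}
Let $\gamma$ have outer period $5$ and obstruction $\zeta\neq1$.
Consider the finite depth subfactor of index $16$
$$
N=\{\diag(\gamma(x),\gamma^2(x),\gamma^3(x),\gamma^4(x)):x\in\cR\}\subset M_4(\cR)=M.
$$
Replacing $\gamma$ by $\gamma^2$ gives an isomorphic subfactor, and $\gamma^2$ has obstruction $\zeta^4=\overline\zeta$.
So $N\subset M$ has a conjugate-linear symmetry.

Suppose it had a conjugation $\alpha$.
The irreducible $N$-$N$ subbimodules of $L^2(M)$ are given by the powers of $\gamma$, so $\alpha\gamma\alpha=\gamma^k$ in $\Out(N)$ for some $k$.
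Since $\alpha^2=\id$, we have $k^2\equiv1\pmod 5$.
Comparing obstructions gives $\overline\zeta=\zeta^{k^2}=\zeta$, which is false.
\end{ex}

\section{Index at most 4}

By Theorem \ref{thm:RealPopa}, it remains to count conjugations of planar algebras.
The middle column below is the known classification over $\C$ \cite{Po94,IK}, as surveyed in \cite{JMS}.

\begin{thm}\label{thm:AtMost4}
The last column gives the number of isomorphism classes of subfactors of $\cR_\R$ with index in $(1,4]$, for each principal graph of the complexification.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
\text{Index}&\text{Graph}&\text{over }\C&\text{over }\R\\\hline
<4&A_k\ (k\geq3)&1&1\\
&D_{2k}\ (k\geq2)&1&2\\
&E_6,\ E_8&2&0\\\hline
4&A_\infty,\ D_\infty,\ E_7^{(1)},\ E_8^{(1)}&1&1\\
&E_6^{(1)}&1&2\\
&D_{n+2}^{(1)}\ (n\geq2)&n&2\ (n\text{ odd}),\quad4\ (n\text{ even})\\
&A_1^{(1)},\ A_{\infty,\infty}&1&2\\
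&A_{2n-1}^{(1)}\ (n\geq2)&n&3\ (n\text{ odd}),\quad6\ (n\text{ even})\\\hline
\end{array}
$$
\end{thm}

For $A_k$ and $A_\infty$ we have $\cP_\bullet=\TL_\bullet$.
Its structure constants are real, and a symmetry must fix every diagram, so there is exactly one conjugation.
The other rows are proved in Propositions \ref{prop:DE}, \ref{prop:AffineD} and \ref{prop:AffineA}.

We first record that a symmetry is usually determined at the first branch.

\begin{lem}\label{lem:Generate}
Suppose $\cP_\bullet\neq\TL_\bullet$ has index less than $5$, and does not have index $4$ with a principal graph of type $A$ or $D$.
Let $n$ be least with $\cP_{n,+}\neq\TL_{n,+}$.
Then $\cP_{n,+}$ generates $\cP_\bullet$.
\end{lem}

\begin{proof}
The planar subalgebra generated by $\cP_{n,+}$ is a subfactor planar algebra with the same index and the same $n$.
By the list above, and the list for $(4,5)$ recalled in Section \ref{sec:Below5}, these two numbers determine the principal graphs up to order.
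So the subalgebra has the same box space dimensions as $\cP_\bullet$.
\end{proof}

\subsection{Triple points}

We use the notation of \cite{JoQT,Pen}.
Suppose the principal graphs begin with a triple point at depth $n-1$, followed by the projections $P,Q\in\cP_{n,+}$ and $\check P,\check Q\in\cP_{n,-}$.
Put $r=\Tr(Q)/\Tr(P)$ and $A=rP-Q$, and define $\check r$ and $\check A$ in the same way.
The self-adjoint element $A$ spans $\cP_{n,+}\ominus\TL_{n,+}$, and
$$
\cF(A)=\sigma\sqrt{r/\check r}\,\check A
$$
for some $\sigma$ with $|\sigma|=1$.
The chirality is $\omega=\sigma^2$.

A symmetry $\theta$ either fixes $P$ and $Q$ or interchanges them, and it can interchange them only if $r=1$.
Accordingly $\theta(A)=\epsilon A$ with $\epsilon=1$ or $\epsilon=-1$.
Likewise $\theta(\check A)=\check\epsilon\check A$.

\begin{lem}\label{lem:Triple}
If $\theta$ is conjugate-linear, then $\epsilon\check\epsilon=\omega$.

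Suppose moreover that $A$ generates $\cP_\bullet$.
Then there are at most two conjugate-linear symmetries, and at most one unless $r=\check r=1$.
Each is a conjugation, and distinct ones are not conjugate.
\end{lem}

\begin{proof}
The equation $\theta(\cF(A))=\cF(\theta(A))$ reads $\overline\sigma\check\epsilon=\sigma\epsilon$, which is the first claim.

If $A$ generates, then $\theta$ is determined by $\epsilon$, and hence also by $\check\epsilon$.
This gives both bounds.
The automorphism $\theta^2$ fixes $A$, so it is trivial.
Finally, automorphisms send $A$ to $\pm A$, so $\epsilon$ is a conjugacy invariant.
\end{proof}

The chiralities below index $4$ were found by Jones \cite[Theorem 4.2.13]{JoPA}.
For all the graphs we need, they follow from Penneys' formula $\sigma+\sigma^{-1}=[n+2]-[n]$, valid at index at most $4$ with a suitable labelling \cite[Section 3]{Pen}.
Here $[k]$ is the quantum integer with $[2]^2=[M:N]$.
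The values are $\omega=-1$ for $D_{2k}$, $\omega=e^{\pm2\pi i/3}$ for $E_6$, $\omega=e^{\pm2\pi i/5}$ for $E_8$, and $\omega=1$ for the affine $E$ graphs.

\begin{prop}\label{prop:DE}
The rows of Theorem \ref{thm:AtMost4} for $D_{2k}$ and for the finite and affine $E$ graphs are correct.
\end{prop}

\begin{proof}
In each case $A$ generates, by Lemma \ref{lem:Generate}.
For $E_6$ and $E_8$ the chirality is not $\pm1$, so there is no conjugate-linear symmetry.
In the other cases $\cP_\bullet$ is determined by its graphs, so $\overline\cP_\bullet\cong\cP_\bullet$.
By Lemma \ref{lem:Triple}, there is then a conjugation $\theta$.

For $E_7^{(1)}$ and $E_8^{(1)}$ we have $r\neq1$, so $\theta$ is unique.

For $D_{2k}$ we have $\check\epsilon=-\epsilon$.
By uniqueness, $\cP_\bullet$ is isomorphic to its dual, which is obtained by reversing the shading.
Transporting $\theta$ along this isomorphism gives a conjugation with signs $(\check\epsilon,\epsilon)$.
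So there are exactly two real forms, and they are dual to each other.

For $E_6^{(1)}$, $\cP_\bullet$ consists of the tensors on $\C^2$ invariant under the binary tetrahedral group.
The binary octahedral group normalizes this group, so it acts on $\cP_\bullet$.
The action is nontrivial, since its fixed points have graph $E_7^{(1)}$.
Composing $\theta$ with a nontrivial automorphism gives the second conjugation.
\end{proof}

\begin{rem}
Since $\epsilon\check\epsilon=-1$ for $D_{2k}$, each real form identifies the two short arms of exactly one principal graph.
The quotient has $2k-1$ vertices, the last of which has endomorphism algebra $\C$.
This is the Coxeter graph $B_{2k-1}$.
For $D_4$ we recover the two $2$-box algebras $\R^3$ and $\R[\Z/3]\cong\R\oplus\C$ of $\cR_\R\subset\cR_\R\rtimes\Z/3$.

For $E_6^{(1)}$ we have $\omega=1$.
So one real form folds neither graph, and the other folds both to the affine Coxeter graph of type $F_4$.
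\end{rem}

\subsection{The affine $A$ and $D$ graphs}

Both families are built from automorphisms, and the following construction applies to both.
Let $G$ be a group with a fixed set of generators.
Assign an automorphism of a $\II$ factor $L$ to each generator, in such a way that we get a homomorphism $G\to\Out(L)$.
Let $K$ be its kernel.
Words $w,w'$ in the generators define invertible $L$-$L$ bimodules.
The space $\Hom(w,w')$ is one dimensional if $w'w^{-1}\in K$, and is zero otherwise.

Let $\chi$ be a character of $K$ which is invariant under conjugation by $G$.
Multiply each $\Hom(w,w')$ by $\chi(w'w^{-1})$.
This respects composition and adjoints, and by invariance it respects tensor products.
It fixes all morphisms between words which are equal in $G$.
We call it the \underline{twist by $\chi$}.

\begin{prop}\label{prop:AffineD}
The rows of Theorem \ref{thm:AtMost4} for $D_{n+2}^{(1)}$ and $D_\infty$ are correct.
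\end{prop}

\begin{proof}
For $n=2$ the two planar algebras are those of the groups $H=\Z/4$ and $H=(\Z/2)^2$.
Such a planar algebra is generated by $2$-box minimal projections indexed by $H$, whose coproduct recovers the group law.
It has a presentation on these generators which has real coefficients and is invariant under $\Aut(H)$ \cite{Lan}.
So its group of symmetries is $\Aut(H)\times\Z/2$.
Real forms thus correspond to conjugacy classes of elements of order at most $2$ in $\Aut(H)$.
There are two such classes in $\Z/2$ and two in $S_3$.

Now let $3\leq n\leq\infty$, where $n=\infty$ means $D_\infty$.
The minimal projections of $\cP_{2,+}$ are the Jones projection and two others, of traces $1$ and $2$.
So every symmetry fixes all three.
Let $\cQ_\bullet$ be the planar subalgebra they generate.
By the classification at index $4$, every planar $*$-subalgebra containing $\cQ_\bullet$ has graph $D_{m+2}^{(1)}$ or $D_\infty$.
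Among these graphs, $D_\infty$ has the smallest box spaces.
The graph $D_{m+2}^{(1)}$ first exceeds them at the $m$-boxes, by one dimension.

If $n=\infty$, it follows that $\cP_\bullet=\cQ_\bullet$.
As $\overline\cP_\bullet\cong\cP_\bullet$, there is exactly one conjugate-linear symmetry, and it is a conjugation.

Let $n$ be finite.
The subfactor has a unique proper intermediate subfactor $L$, and it has the form $L^{s}\subset L\rtimes_t\Z/2$ for involutions $s,t$ such that $st$ has outer period $n$ \cite{Po94,IK}.
By Frobenius reciprocity,
$$
\cP_{k,+}\cong\Hom\big(1,((1\oplus s)\otimes(1\oplus t))^{\otimes k}\big).
$$
The planar structure is determined by the tensor category generated by $s,t$ and the algebras $1\oplus s$ and $1\oplus t$.
Take $G=\Z/2*\Z/2$, so that $K=\langle(st)^n\rangle\cong\Z$.
The twist by the character of order two fixes both algebras.
It therefore gives an automorphism of $\cP_\bullet$ which is trivial on $\cQ_\bullet$ and nontrivial on $\cP_{n,+}$.

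By the dimension count above, $\cP_{n,+}$ generates $\cP_\bullet$, and $\cP_{n,+}\ominus\cQ_{n,+}$ is spanned by one self-adjoint element $T$.
A conjugate-linear symmetry is determined by the sign in $T\mapsto\pm T$.
As in Lemma \ref{lem:Triple}, it is a conjugation and the sign is a conjugacy invariant.
Because of the twist, both signs occur if either does.
So $\cP_\bullet$ has two real forms if $\overline\cP_\bullet\cong\cP_\bullet$, and none otherwise.

Let $\zeta$ be the eigenvalue of the two click rotation on the line $\Hom(1,(st)^n)$.
This $n$-th root of unity is an invariant of $\cP_\bullet$.
By \cite[Section 2.1]{IMP}, $n$ and $\zeta$ determine the category generated by $s,t$, and so they determine $\cP_\bullet$.
There are $n$ planar algebras with this graph, so each $\zeta$ occurs exactly once.
The invariant of $\overline\cP_\bullet$ is $\overline\zeta$.
Hence $\overline\cP_\bullet\cong\cP_\bullet$ exactly when $\zeta=\pm1$, and $\zeta=-1$ occurs exactly when $n$ is even.
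\end{proof}

\begin{prop}\label{prop:AffineA}
The rows of Theorem \ref{thm:AtMost4} for $A_{2n-1}^{(1)}$, $n\geq1$, and for $A_{\infty,\infty}$ are correct.
\end{prop}

\begin{proof}
These are the subfactors $\{\diag(x,\gamma(x))\}\subset M_2(\cR)$, where $\gamma$ has outer period $n$, or is aperiodic in the case of $A_{\infty,\infty}$ \cite{Po94}.

If $n=1$, the subfactor is $\cR\subset\cR\otimes M_2(\C)$, and $\cP_\bullet$ is generated by $\cP_{1,+}=M_2(\C)$.
Every symmetry of $M_2(\C)$ extends to the subfactor.
So the real forms correspond to $M_2(\R)$ and the quaternions.

Otherwise $\cP_{1,+}$ is spanned by two minimal projections $p,q$.
Exchanging the diagonal entries carries the subfactor for $\gamma$ to the one for $\gamma^{-1}$.
By Connes' theorems, $\gamma^{-1}$ is outer conjugate to $\gamma$.
So some automorphism interchanges $p$ and $q$.
The subfactor determines the pair $\{\gamma,\gamma^{-1}\}$ in $\Out(\cR)$ up to conjugacy.
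By Connes' theorems again, a conjugate-linear symmetry exists exactly when $\gamma$ is aperiodic or has obstruction $\pm1$.

Attaching $p$ or $q$ to each boundary string splits $\cP_{k,+}$ into summands of dimension at most one.
If two adjacent labels agree, the summand is obtained from a smaller box space by adding a labelled cup.
The two alternating labellings give $\Hom(1,\gamma^{\pm k})$.
So in the aperiodic case $p$ generates $\cP_\bullet$, and there are two conjugations, one fixing $p$ and one sending it to $q$.

Now let $2\leq n<\infty$, and let the obstruction be $\pm1$.
The two alternating summands of $\cP_{n,+}$ are spanned by a unit vector $U$ and by $U^*$.
Then $p$ and $U$ generate $\cP_\bullet$ (compare the presentations in \cite{Mol}).
A symmetry either fixes $p$ and sends $U\mapsto zU$, or interchanges $p,q$ and sends $U\mapsto zU^*$, where $|z|=1$.
Twists for $G=\Z$ and $K=n\Z$ give all automorphisms of the first kind.
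It follows that both kinds occur for every $z$, both linearly and conjugate-linearly.

Conjugate-linear symmetries of the first kind are all conjugations.
Conjugating by the automorphism $U\mapsto wU$ replaces $z$ by $w^2z$, so they form one class.

A conjugate-linear symmetry of the second kind has square $U\mapsto\overline z^{\,2}U$, so it is a conjugation exactly when $z=\pm1$.
Conjugating by $U\mapsto wU$ preserves $z$, and conjugating by $U\mapsto wU^*$ replaces $z$ by $\overline z$.
This gives two more classes.
So there are three real forms for each real $n$-th root of unity.
\end{proof}

\section{Index between 4 and 5}\label{sec:Below5}

By \cite[Theorem 1.1]{IJMS}, there are exactly ten subfactor planar algebras other than Temperley--Lieb with index in $(4,5)$.
They are the Haagerup, extended Haagerup, Asaeda--Haagerup and $3311$ planar algebras, their four duals, the $2221$ planar algebra, and its complex conjugate.
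They have finite depth, and the five pairs have five different indices.

\begin{thm}\label{thm:Below5}
The two $2221$ subfactors have no real form.
Each of the other eight has exactly one.
\end{thm}

\begin{proof}
The $2221$ planar algebra is not isomorphic to its complex conjugate, so it has no conjugate-linear symmetry.
A planar algebra and its dual have the same symmetries, so we need to treat only one member of each remaining pair.

The Haagerup, extended Haagerup and Asaeda--Haagerup graphs begin with a triple point.
In each case exactly one of the two principal graphs has a univalent vertex one step past the branch \cite{JMS}.
The other vertex at that depth is not univalent, so $r\neq1$ or $\check r\neq1$.
Since the two graphs differ, the ordered pair of graphs singles out one of the ten planar algebras.
Hence $\overline\cP_\bullet\cong\cP_\bullet$.
Lemmas \ref{lem:Generate} and \ref{lem:Triple} now give exactly one conjugation.

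The $3311$ subfactor is constructed in \cite{GHJ} as $pB_0\subset pBp$.
Here $B$ is the completed path algebra of $E_6$, $B_0$ is generated by its Jones projections, and $p$ is the projection for a vertex.
All these generators are real matrices in the path basis.
So entrywise complex conjugation gives a real form.

For uniqueness, let $P,Q,R$ be the projections at depth $4$, where $Q,R$ are the univalent vertices, and use checks for the dual graph.
Penneys showed that at least one of $Q-R$ and $\check Q-\check R$ is not an eigenvector of $\rho$ \cite[Section 4.3]{Pen}; this also follows from \cite[Theorem 5.10]{MP}.
After passing to the dual, we may assume $Q-R$ is not.

Let $\theta$ be any symmetry.
Since $\Tr(P)\neq\Tr(Q)=\Tr(R)$, it fixes $P$.
If it interchanged $Q$ and $R$, its $(-1)$-eigenspace on the self-adjoint part of $\cP_{4,+}\ominus\TL_{4,+}$ would be $\R(Q-R)$.
The projections $P,Q,R$ are self-dual, so $\rho^2=1$ on $\cP_{4,+}\ominus\TL_{4,+}$.
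As $\rho(x)^*=\rho^{-1}(x^*)$, it follows that $\rho$ preserves the self-adjoint part.
Since $\rho$ commutes with $\theta$, it would preserve the line $\R(Q-R)$, contrary to our assumption.
Hence $\theta$ fixes $P,Q,R$.
By Lemma \ref{lem:Generate}, there is only one conjugate-linear symmetry.

Theorem \ref{thm:RealPopa} and (T3) transfer these counts to subfactors.
\end{proof}

\begin{rem}
The Haagerup and extended Haagerup planar algebras have $\omega=-1$ \cite{JoQT,BMPS}.
So their conjugations interchange the two long arms of the graph with $r=1$.

Something similar happens for $3311$.
By \cite[Theorem 5.2.3]{JoQT} the two rotational eigenvalues at depth $4$ are distinct, so there is a nonzero self-adjoint $S\in\cP_{4,+}\ominus\TL_{4,+}$ with $\rho(S)=-S$.
With the labelling in the proof, the conjugation fixes $S$, so it negates the self-adjoint element $i\cF(S)$.
It must therefore interchange $\check Q$ and $\check R$, and $\check Q-\check R$ is a multiple of $\cF(S)$.
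Thus the real form forces $\check Q-\check R$ to be a rotational eigenvector, a fact found by explicit computation in \cite{MP}.
\end{rem}

In every case above where we found a conjugate-linear symmetry, we also found a conjugation.
So the behavior in Example \ref{ex:NoRealForm} does not occur at small index.

\begin{cor}
Let $N\subset\cR$ have index at most $4$, or finite depth and index less than $5$.
Then $N\subset\cR$ has a real form if and only if it is anti-isomorphic to itself.
\end{cor}

\begin{thebibliography}{BMPS}
\small

\bibitem[AADR]{AADR} Albeverio, Ayupov, Dadakhodjaev and Rakhimov, \emph{On Jones' index for real W$^*$-algebras}, Eurasian Math. J. \textbf{1} (2010), no.~4, 5--19.

\bibitem[BMPS]{BMPS} Bigelow, Morrison, Peters and Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. \textbf{209} (2012).

\bibitem[Co75]{Co75} Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975).

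\bibitem[Co77]{Co77} Connes, \emph{Periodic automorphisms of the hyperfinite factor of type $\II$}, Acta Sci. Math. (Szeged) \textbf{39} (1977).

\bibitem[EG]{EG} Etingof and Gelaki, \emph{Descent and forms of tensor categories}, Int. Math. Res. Not. (2012).

\bibitem[EK]{EK} Evans and Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras}, Hokkaido Math. J. \textbf{26} (1997).

\bibitem[Gal]{Gal} Galindo, \emph{On split forms of fusion categories}, arXiv:2608.23743.

\bibitem[GHJ]{GHJ} Goodman, de la Harpe and Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

\bibitem[Gio]{Gio} Giordano, \emph{Antiautomorphismes involutifs des facteurs de von Neumann injectifs.~I}, J. Operator Theory \textbf{10} (1983), 251--287.

\bibitem[GJ]{GJ} Giordano and Jones, \emph{Antiautomorphismes involutifs du facteur hyperfini de type $\II$}, C. R. Acad. Sci. Paris \textbf{290} (1980).

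\bibitem[IJMS]{IJMS} Izumi, Jones, Morrison and Snyder, \emph{Subfactors of index less than 5, Part 3: quadruple points}, Comm. Math. Phys. \textbf{316} (2012), arXiv:1109.3190.

\bibitem[IK]{IK} Izumi and Kawahigashi, \emph{Classification of subfactors with the principal graph $D_n^{(1)}$}, J. Funct. Anal. \textbf{112} (1993).

\bibitem[IMP]{IMP} Izumi, Morrison and Penneys, \emph{Fusion categories between $\mathcal C\boxtimes\mathcal D$ and $\mathcal C*\mathcal D$}, arXiv:1308.5723.

\bibitem[JMS]{JMS} Jones, Morrison and Snyder, \emph{The classification of subfactors of index at most 5}, Bull. Amer. Math. Soc. \textbf{51} (2014), arXiv:1304.6141.

\bibitem[Jo80]{Jo80} Jones, \emph{A $\II$ factor anti-isomorphic to itself but without involutory antiautomorphisms}, Math. Scand. \textbf{46} (1980).

\bibitem[Jo83]{Jo83} Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983).

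\bibitem[Jo99]{JoPA} Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[Jo12]{JoQT} Jones, \emph{Quadratic tangles in planar algebras}, Duke Math. J. \textbf{161} (2012).

\bibitem[Lan]{Lan} Landau, \emph{Exchange relation planar algebras}, Geom. Dedicata \textbf{95} (2002).

\bibitem[Loi]{Loi} Loi, \emph{On automorphisms of subfactors}, J. Funct. Anal. \textbf{141} (1996), 275--293.

\bibitem[Mol]{Mol} Molander, \emph{Skein theory for affine $A$ subfactor planar algebras}, arXiv:2410.05519.

\bibitem[MP]{MP} Morrison and Penneys, \emph{Constructing spoke subfactors using the jellyfish algorithm}, Trans. Amer. Math. Soc. \textbf{367} (2015), arXiv:1208.3637.

\bibitem[MS]{MS} Morrison and Snyder, \emph{Non-cyclotomic fusion categories}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[Pen]{Pen} Penneys, \emph{Chirality and principal graph obstructions}, Adv. Math. \textbf{273} (2015).

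\bibitem[Po90]{Po90} Popa, \emph{Classification of subfactors: the reduction to commuting squares}, Invent. Math. \textbf{101} (1990).

\bibitem[Po94]{Po94} Popa, \emph{Classification of amenable subfactors of type II}, Acta Math. \textbf{172} (1994).

\bibitem[PP]{PP} Pimsner and Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[RB]{RB} Rakhimov and Boltaev, \emph{Index of real subfactors of W$^*$-algebras}, Dal'nevost. Mat. Zh. \textbf{20} (2020), 234--246.

\bibitem[St{\o}]{Sto} St{\o}rmer, \emph{Real structure in the hyperfinite factor}, Duke Math. J. \textbf{47} (1980).

\end{thebibliography}
\end{document}
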